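\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[text={6.5in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\Qhat}{\widehat{Q}}
\DeclareMathOperator{\osc}{osc}

\title{Bridge Number Bounds for Arbitrary Reducible Dehn Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the reducible Dehn surgeries on a knot $K$ in $S^3$ in terms of its bridge number $b$. If $K$ is not a cable and $S^3_r(K)$ is reducible, we show that $|r|<144b^3$, and that $S^3_r(K)$ has Matveev complexity at most $12b-4$. The earlier bounds on $|r|$ in terms of $b$, due to Sayari, Howie and Zufelt, require the surgery to have three summands. It follows that the non-cable knots of a given bridge number yield only finitely many reducible manifolds.
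\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a nontrivial knot in $S^3$, $b\geq 2$ is its bridge number, and $S^3_r(K)$ is the manifold given by Dehn surgery of slope $r$. A 3-manifold is \textit{reducible} if it contains an \textit{essential} sphere, that is, one which bounds no ball. We count torus knots as cables. Surgery on a cable along the slope of its cabling annulus is reducible, and no other examples are expected.

\begin{conjecture}[Cabling Conjecture \cite{GAS}]
The only reducible surgeries on nontrivial knots in $S^3$ are the surgeries on cables along the cabling slope.
\end{conjecture}

The conjecture is true for torus knots \cite{Moser}, for satellite knots \cite{Sch}, and when $b\leq 5$ \cite{Grove}. In general, a reducing slope is a nonzero integer \cite{Gabai,GL87} and the surgered manifold has a lens space summand \cite{GL89}. If $K$ is not a cable, then $|r|\leq 2g-1$, where $g$ is the genus of $K$ \cite{MS}.

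Several authors have bounded $r$ by the bridge number, under the assumption that $S^3_r(K)$ has three prime summands. Sayari obtained $|r|\leq (b-1)(b-2)$ \cite{Sayari}, Howie obtained $|r|\leq b(b+2)/4$ \cite{Howie}, and Zufelt obtained $|r|\leq b$ \cite{Zufelt}. The assumption is central to these arguments. It forces all of the homology to come from lens spaces whose orders are lengths of Scharlemann cycles. For a general reducible surgery $L\#Y$, the same methods bound the order of the lens space $L$ \cite[Proposition 3.1]{Zufelt}, but they do not bound $|H_1(Y)|$. To our knowledge, no bound on $|r|$ in terms of $b$ was known in that case. Our main result removes the assumption on the number of summands.

\begin{theorem}\label{thm:main}
If $K$ is not a cable and $S^3_r(K)$ is reducible, then $|r|<144b^3$.
\end{theorem}

Cables must be excluded, since the $(2,n)$-torus knot has $b=2$ and reducing slope $2n$. Theorem \ref{thm:main} combines two estimates involving the Matveev complexity $c(\cdot)$, which is essentially the least number of tetrahedra needed to triangulate the prime summands. The first bounds the surgered manifold itself, linearly in $b$. The second holds for every knot.

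\begin{theorem}\label{thm:complexity}
If $K$ is not a cable and $S^3_r(K)$ is reducible, then $c(S^3_r(K))\leq 12b-4$.
\end{theorem}

\begin{theorem}\label{thm:slope}
For every nontrivial knot $K$ and every integer $r\neq 0$,
$$|r|<12b^2\big(c(S^3_r(K))+1\big).$$
\end{theorem}

We record two consequences.

\begin{corollary}\label{cor:finite}
For each $b$, only finitely many reducible manifolds are obtained by surgery on non-cable knots of bridge number $b$.
\end{corollary}

\begin{corollary}\label{cor:lspace}
The Cabling Conjecture holds for $L$-space knots with $g>72b^3$.
\end{corollary}

These results do not settle the Cabling Conjecture, and when there are three summands Zufelt's inequality is stronger than Theorem \ref{thm:main}. We were unable to obtain a linear bound on $|r|$ in general. Section \ref{sec:consequences} shows that the exponent $3$ is the best that a linear bound on complexity can give.

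As in \cite{Howie}, we read the faces of a graph of intersection as relators, but we choose the level sphere differently. In place of Gabai's thin position lemma \cite{Gabai}, a sweepout argument in the style of \cite{RS} finds bridge spheres whose faces give a \textit{complete} set of relators. The input is Scharlemann's theorem \cite{Sch}, applied in the exterior of a split link that misses the reducing sphere. A related use of that theorem, in the exterior of an unknot, appears in an argument of Gordon and Luecke in \cite[Proposition 5.2]{Zufelt}. Theorem \ref{thm:slope} rests on the rational genus bound of Ni and Wu \cite{NW14} and the bridge number bound of Juh\'asz, Miller and Zemke \cite{JMZ}. It may be compared with Cha's lower bound for $c(S^3_r(K))$ in terms of $r$ and the slice genus \cite{Cha}.

Section \ref{sec:background} sets up the graphs and states the results we quote. Theorem \ref{thm:complexity} is proved in Section \ref{sec:complexity}, Theorems \ref{thm:slope} and \ref{thm:main} in Section \ref{sec:slope}, and the corollaries in Section \ref{sec:consequences}.

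\section{Background}\label{sec:background}

In Sections \ref{sec:graphs}, \ref{sec:split} and \ref{sec:complexity} we assume that $K$ is not a cable and that $M=S^3_r(K)$ is reducible. Thus $r$ is a nonzero integer, $H_1(M)$ is finite cyclic, and every sphere in $M$ separates. Let $X$ be the exterior of $K$.

\subsection{Construction of the graphs $G_t$}\label{sec:graphs}

Choose an essential sphere $\Phat\subset M$ meeting the filling solid torus in the least possible number $p$ of meridian disks, and put $P=\Phat\cap X$. Since $X$ is irreducible and $\Phat$ separates, $p$ is positive and even. By minimality, $P$ is incompressible and boundary-incompressible in $X$. It cuts $X$ into two irreducible manifolds $X_1$ and $X_2$, whose fundamental groups inject into $\pi_1(X)$. Write $M=M_1\#M_2$ for the decomposition along $\Phat$, with $X_i\subset M_i$.

A minimal bridge position of $K$ gives a sweepout $f\colon X\to[-1,1]$ of the following form. Each of $\Theta_\pm=f^{-1}(\pm1)$ is a graph consisting of $b$ meridians in $\partial X$, one for each bridge, joined by arcs to a common interior point. The complement of $\Theta_+\cup\Theta_-$ is a product, fibered by the surfaces $Q_t=f^{-1}(t)$ for $|t|<1$. Each $Q_t$ is a planar surface bounded by $2b$ meridians, and caps off to a bridge sphere $\Qhat_t\subset S^3$.

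Since $r$ is an integer, we may isotope $P$ so that each component of $\partial P$ crosses every level meridian exactly once. We may also assume that $P$ is transverse to $\Theta_\pm$, and that it is transverse to the $Q_t$ except at finitely many nondegenerate interior tangencies, lying at distinct levels. Call $t\in(-1,1)$ \textit{regular} if $Q_t$ contains no tangency.

For regular $t$, let $G_t$ be the graph in $\Qhat_t$ whose fat vertices are the $2b$ capping disks and whose edges are the arcs of $P\cap Q_t$. Its \textit{faces} are the pieces of $Q_t$ cut along these arcs. Faces need not be disks, and they may contain circles of $P\cap Q_t$. The arcs into which $\partial P$ cuts $\partial Q_t$ are the \textit{corners}.

The boundary of $Q_t\cap X_i$ is a family of disjoint simple closed curves on $\partial X_i$. The \textit{length} $|\gamma|$ of such a curve is the number of corners it contains. Define the \textit{excess}
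$$e_i(t)=\sum_{\gamma\subset\partial(Q_t\cap X_i)}\max\{|\gamma|-2,\,0\}.$$

\begin{lemma}\label{lem:excess}
If $t$ is regular, then $e_1(t)+e_2(t)\leq 4b-4$. If $t$ and $t'$ are regular and exactly one tangency lies between them, then $|e_i(t)-e_i(t')|\leq 2$.
\end{lemma}

\begin{proof}
The curves of positive length, for $i=1$ and $i=2$ together, are exactly the boundary components of the faces of $G_t$. For a face $R$, let $|R|$ be its total number of corners. If $G_t$ has $E$ edges, then $\sum|R|=2E$ and $\sum\chi(R)=\chi(Q_t)+E$. Hence
\begin{equation}\label{eq:euler}
\sum_R\big(|R|-2\chi(R)\big)=-2\chi(Q_t)=4b-4.
\end{equation}
Suppose a disk face had just one corner. Its edge would join two different components of $\partial P$, and so would be essential in $P$. Since $P$ is incompressible, we could remove the circles of intersection from the interior of the face by cutting and pasting. This would give a boundary-compressing disk for $P$, which is impossible.

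So each disk face contributes $|R|-2\geq0$ both to \eqref{eq:euler} and to $e_1(t)+e_2(t)$. Any other face contributes at least $|R|$ to the former and at most $|R|$ to the latter. This proves the first claim.

On passing a tangency, either a curve of length $0$ appears or disappears, or two curves of lengths $m$ and $n$ are exchanged for one of length $m+n$, or the reverse. Each of these changes $e_i$ by at most $2$.
\end{proof}

\subsection{Split links}\label{sec:split}

A knot in a 3-manifold is \textit{cabled} if it lies on the boundary of a solid torus and winds at least twice along its core. We need the following part of Scharlemann's main theorem.

\begin{theorem}[Scharlemann {\cite[Theorem 6.1]{Sch}}]\label{thm:sch}
Let $W$ be a compact orientable 3-manifold containing a sphere which bounds no rational homology ball. Let $k\subset W$ be a knot whose exterior is irreducible and boundary-irreducible. If a nontrivial Dehn surgery on $k$ gives a reducible manifold, then $k$ is cabled.
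\end{theorem}

Call a loop in $X$ \textit{essential} if it is not null-homotopic in $X$. The next lemma is the only place where we use that $K$ is not a cable.

\begin{lemma}\label{lem:split}
No sphere in $S^3$ separates two essential loops of $X\setminus P$.
\end{lemma}

\begin{proof}
Suppose that a sphere $S$ separates two such loops $J_1$ and $J_2$. We may take them to be embedded in the interior of $X$. Let $N$ be a small open tubular neighborhood of $J_1\cup J_2$, disjoint from $P\cup S$, and put $W=S^3\setminus N$. The sphere $S$ separates the two components of $\partial W$, so it bounds no rational homology ball in $W$.

The exterior of $K$ in $W$ is $X\setminus N$. Any sphere in $X\setminus N$ bounds a ball in $X$. This ball contains neither $J_i$, since these loops are essential. So $X\setminus N$ is irreducible. It is also boundary-irreducible, because its boundary consists of three tori, while an irreducible manifold with a compressible boundary torus is a solid torus.

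Surgery of slope $r$ on $K\subset W$ gives $M\setminus N$. This manifold contains $\Phat$, and so is reducible. By Theorem \ref{thm:sch}, $K$ is cabled in $W$. Hence it is a cable in $S^3$, a contradiction.
\end{proof}

\subsection{Complexity}

The Matveev complexity $c(Y)$ of a closed orientable 3-manifold is the least number of true vertices in an almost simple spine of $Y$. We use only the properties below. A \textit{triangulation} means a decomposition into tetrahedra whose faces are glued in pairs; it need not be simplicial.

\begin{theorem}[Matveev {\cite[Chapter 2]{Matveev}}]\label{thm:matveev}
Let $Y$ be a closed orientable 3-manifold.
\begin{enumerate}
\item If $Y$ has a Heegaard diagram with $n$ crossings, then $c(Y)\leq n$.
\item Complexity is additive under connected sum.
\item If $Y$ is irreducible and is not $S^3$, $\mathbb{RP}^3$ or $L(3,1)$, then $Y$ has a triangulation with $c(Y)$ tetrahedra.
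\end{enumerate}
\end{theorem}

\subsection{Correction terms}

For an oriented rational homology sphere $Y$, let $d(Y,\s)$ denote the correction terms of Ozsv\'ath and Szab\'o \cite{OS}, indexed by the $\mathrm{Spin}^c$ structures on $Y$. Put
$$\osc(Y)=\max_{\s}d(Y,\s)-\min_{\s}d(Y,\s).$$
Correction terms are additive under connected sum and change sign with the orientation. So $\osc$ is additive and does not depend on the orientation.

A \textit{rational Seifert surface of degree $n$} for a knot $z\subset Y$ is a connected, oriented, properly embedded surface in the exterior of $z$, whose boundary consists of coherently oriented parallel curves running a total of $n>0$ times along $z$.

\begin{theorem}[Ni--Wu {\cite[Theorem 1.1]{NW14}}]\label{thm:niwu}
If $F$ is a rational Seifert surface of degree $n$ for $z\subset Y$, then for every $\s$,
$$d(Y,\s+\mathrm{PD}[z])-d(Y,\s)\leq 1-\frac{\chi(F)}{n}.$$
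\end{theorem}

Next let $C$ be the knot Floer complex of $K$ over $\F[u,v]$, where $\F=\Z/2\Z$; see \cite{Zemke} for this formulation. It is free and bigraded, with $u$ in degree $(-2,0)$ and $v$ in degree $(0,-2)$. There is a bigraded isomorphism $v^{-1}H_*(C)\cong\F[u,v^{\pm1}]$. Let $I\subset\F[u,v^{\pm1}]$ be the image of $H_*(C)$. In these terms the usual invariants $V_s=V_s(K)$ are
\begin{equation}\label{eq:V}
V_s=\min\{i\geq0 : u^iv^{i+s}\in I\}.
\end{equation}
They are non-increasing in $s$. For an integer $r>0$ and $0\leq s\leq r/2$, we have \cite[Proposition 1.6]{NW15}
\begin{equation}\label{eq:d}
d(S^3_r(K),s)=\frac{(r/2-s)^2}{r}-\frac14-2V_s.
\end{equation}
The same formula for the unknot, with all $V_s=0$, gives $\osc(\mathbb{RP}^3)=\frac12$ and $\osc(L(3,1))=\frac23$.

\begin{theorem}[Juh\'asz--Miller--Zemke \cite{JMZ}]\label{thm:jmz}
The torsion submodule of the $\F[v]$-module $\mathit{HFK}^-(K)=H_*(C/uC)$ is annihilated by $v^{b-1}$.
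\end{theorem}

\section{Complexity of Reducible Surgeries}\label{sec:complexity}

Say that a properly embedded surface $F\subset X_i$ \textit{fills} $X_i$ if every loop in $X_i\setminus F$ is null-homotopic in $X$, or equivalently in $X_i$. The key step is to find levels that fill.

\begin{proposition}\label{prop:fill}
There are regular values $t_1$ and $t_2$ such that $Q_{t_i}\cap X_i$ fills $X_i$ for $i=1,2$, and
$$e_1(t_1)+e_2(t_2)\leq 4b-2.$$
\end{proposition}

\begin{proof}
Label a regular value $t$ \textit{up} if $X_1$ or $X_2$ contains an essential loop on which $f>t$, and \textit{down} if $X_1$ or $X_2$ contains an essential loop on which $f<t$. Such loops can be pushed off $P$. So by Lemma \ref{lem:split}, applied to $\Qhat_t$, no value has both labels. The labels are constant on each interval of regular values.

Every cycle in $\Theta_+$ is a meridian, and therefore crosses $P$. Hence $\Theta_+$ has a neighborhood which $P$ cuts into simply connected pieces. It follows that values near $1$ are not up. Likewise, values near $-1$ are not down.

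If some regular value $t$ has no label, take $t_1=t_2=t$ and apply Lemma \ref{lem:excess}. Otherwise there are regular values $t_-<t_+$, with a single tangency $x$ between them, such that $t_-$ is not down and $t_+$ is not up. Since $P$ is horizontal at $x$, one side of $P$ lies above it near $x$ and the other lies below. Number the sides so that $X_1$ is the upper one.

On $X_1\cap f^{-1}[t_-,t_+]$ there is a vector field $\xi$ with $df(\xi)=1$ which is tangent to $\partial X$, and which along $P$ is either tangent to $P$ or points into $X_1$. Indeed, the vertical field has these properties near $x$. Elsewhere $P$ is transverse to the levels, so $\xi$ can locally be chosen tangent to $P$. A partition of unity combines the local choices.

The flow of $\xi$ carries any loop of $X_1$ lying above level $t_-$ to a loop of $X_1$ lying above level $t_+$. Since $t_+$ is not up, $X_1$ has no essential loop above $t_-$. Since $t_-$ is not down, it has none below $t_-$ either. Thus $Q_{t_-}\cap X_1$ fills $X_1$. Flowing downward in $X_2$ shows in the same way that $Q_{t_+}\cap X_2$ fills $X_2$. Finally, Lemma \ref{lem:excess} gives
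$$e_1(t_-)+e_2(t_+)\leq e_1(t_-)+e_2(t_-)+2\leq 4b-2.$$
So we may take $t_1=t_-$ and $t_2=t_+$.
\end{proof}

The surface $\partial X_i$ is the union of $P$ and $p/2$ annuli in $\partial X$, so it has genus $p/2$. Let $\alpha$ be the family of cores of these annuli. Attaching 2-handles to $X_i$ along $\alpha$, and then a ball, produces $M_i$. Each corner crosses $\alpha$ once, so the length of a curve of $\partial(Q_t\cap X_i)$ is its number of crossings with $\alpha$.

\begin{lemma}\label{lem:diagram}
If $F=Q_t\cap X_i$ fills $X_i$, then $X_i$ is a handlebody, and there is a subfamily $\beta$ of $\partial F$ such that $(\partial X_i,\alpha,\beta)$ is a Heegaard diagram of $M_i$.
\end{lemma}

\begin{proof}
We first check that compressing $F$ preserves the filling property. Let $F'$ be obtained by compressing along a disk $D$, so that the annulus $\partial D\times[-1,1]\subset F$ is replaced by $D\times\{\pm1\}$. A loop missing $F'$ can be made to miss the central arc of $D\times[-1,1]$. It can then be pushed radially out through the annulus, after which it misses $F$. So $F'$ fills.

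Deleting the sphere components of a filling surface also preserves the property. The outermost spheres bound disjoint balls in the irreducible manifold $X_i$, and loops can be pushed off these balls.

Compress $F$ until it is incompressible, and delete the spheres. By the loop theorem, each remaining component is $\pi_1$-injective. Every loop on it can be pushed off the surface, and so is null-homotopic. Hence the result is a family of disks with boundary $\partial F$.

Cut $X_i$ along these disks. Each piece is $\pi_1$-injective, and hence simply connected, so its boundary consists of spheres. By irreducibility it is a ball. Thus $X_i$ is a handlebody. Discard the disks corresponding to a maximal tree in the dual graph. The remaining disks cut $X_i$ into a single ball, and we let $\beta$ be their boundaries.
\end{proof}

The genus $p/2$ of these diagrams is not bounded in terms of $b$. However, most of their $\beta$-curves then have length two, and such curves can be removed at no cost.

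\begin{proof}[Proof of Theorem \ref{thm:complexity}]
In any Heegaard diagram, let the length of a $\beta$-curve be its number of crossings with $\alpha$. By Proposition \ref{prop:fill} and Lemma \ref{lem:diagram}, $M_1$ and $M_2$ have Heegaard diagrams satisfying
\begin{equation}\label{eq:total}
\sum_\gamma\max\{|\gamma|-2,\,0\}\leq 4b-2,
\end{equation}
where $\gamma$ runs over the $\beta$-curves of both.

Suppose that a $\beta$-curve $\beta_0$ of length at most $2$ crosses some $\alpha$-curve $\alpha_0$ exactly once. Slide the other $\beta$-curves over $\beta_0$, along $\alpha_0$, until they miss $\alpha_0$. Each slide removes one crossing and creates $|\beta_0|-1\leq1$ crossings, so no length increases. If another $\alpha$-curve crosses $\beta_0$, slide it over $\alpha_0$ to remove that crossing; this creates no others. Now cancel $\alpha_0$ against $\beta_0$. The genus drops, and \eqref{eq:total} still holds.

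Repeat this as long as possible. In the resulting diagrams, a $\beta$-curve of length at most $2$ either misses $\alpha$ or crosses a single $\alpha$-curve twice. So its row in the intersection matrix vanishes modulo $2$. The block sum of the two intersection matrices is a square presentation matrix for the cyclic group $H_1(M)$, so at most one row vanishes modulo $2$. Every other $\beta$-curve has $|\gamma|\geq3$, and hence $|\gamma|\leq3(|\gamma|-2)$. The total number of crossings is therefore at most
$$3(4b-2)+2=12b-4.$$
Parts (1) and (2) of Theorem \ref{thm:matveev} complete the proof.
\end{proof}

\section{Bounding the Slope}\label{sec:slope}

The order of $H_1$ can grow exponentially with complexity, so homology alone would give only an exponential bound on $r$. We estimate $\osc(S^3_r(K))$ instead, from above by complexity and from below by bridge number. The upper estimate amounts to a linear bound on Turaev's rational genus function \cite{Turaev}.

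\begin{proposition}\label{prop:upper}
If a rational homology sphere $Y$ has a triangulation with $T$ tetrahedra, then $\osc(Y)\leq3T$.
\end{proposition}

\begin{proof}
Let $n=|H_1(Y)|$ and let $a\in H_1(Y)$ be nonzero. By Theorem \ref{thm:niwu}, it suffices to represent $a$ by a knot having a rational Seifert surface whose value of $-\chi$ is at most $3T-1$ times its degree.

\textit{A small cochain.} Represent $\mathrm{PD}(a)$ by an integral cellular 2-cocycle $\zeta$. Then $n\zeta=\delta w$ for an integral 1-cochain $w$. Changing $w$ by $n$ times an integral cochain changes $\zeta$ by a coboundary, so we may assume that $|w|\leq n/2$ on every edge. Then $|\zeta|\leq1$ on every triangle.

Mark $|w(e)|$ points on each edge $e$, co-oriented according to the sign of $w(e)$. A triangle with $\zeta=0$ has at most $n$ marked points on its boundary, half of each sign. Join them in pairs by at most $n/2$ disjoint co-oriented segments. In a triangle with $\zeta=\pm1$, the three values of $w$ around the boundary sum to $\pm n$, so none of them has the opposite sign. This triangle has exactly $n$ marked points, all of one sign. Join each of them by a segment to an interior point, called a \textit{center}.

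\textit{Two local models.} A \textit{$\theta$-graph} consists of two vertices joined by $n$ edges. On the boundary of a ball, it bounds a \textit{book}: $n$ disks which share one properly embedded arc, the \textit{binding}, and are otherwise disjoint.

For $0\leq k<n$, define the model $B_k$ as follows. In a disk with two marked interior points, draw $n-k$ parallel arcs between the points and $k$ parallel arcs from each point to the boundary, all with disjoint interiors. Then multiply by an interval. The result is a ball containing two binding arcs and $n+k$ disks, with $n$ sheets along each binding arc. If $k>0$, its trace on the boundary sphere is a quadrilateral whose sides are repeated $k$, $n-k$, $k$ and $n-k$ times. If $k=0$, the trace is a pair of disjoint $\theta$-graphs.

\textit{The surface.} On the boundary of a tetrahedron, the segments form an oriented graph. It consists of circles and of arcs between centers. Each center is a source or a sink of valence $n$. Since $\delta\zeta=0$, there are as many sources as sinks, and so there are $0$, $2$ or $4$ centers.

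A component with two centers is a $\theta$-graph. In a component with four centers, one source sends $k$ arcs to one sink and $n-k$ to the other, where $0<k<n$, and the second source does the reverse. Two arcs with the same endpoints cannot separate the other two centers, which are joined by an arc. So this component is the trace of $B_k$.

Fill in the components of the graph disjointly, by disks, books and copies of $B_k$. The orientation of the graph extends over the disks, and all $n$ sheets along a binding arc induce the same orientation on it. The binding arcs assemble into an oriented link $z$ dual to $\zeta$, so $[z]=a$ after reversing all orientations if necessary. The disks assemble into an oriented surface $F$, embedded away from $z$, whose boundary runs $n$ times along each component of $z$. Discard the closed components of $F$.

For a disk $D$ of the construction, let $\ell(D)\geq2$ be the number of segments in its boundary. Each segment lies on two disks, and $\partial F$ has equally many vertices and edges. Hence
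$$-\chi(F)\leq\sum_D\Big(\frac{\ell(D)}2-1\Big).$$
The terms are nonnegative, so we may include the discarded disks in the sum. A tetrahedron with no centers has at most $2n$ segments. One with centers has at most $4n$ segments and at least $n$ disks. In both cases it contributes at most $n$. Therefore $-\chi(F)\leq nT$.

\textit{Making $z$ connected.} There are $2T$ triangles, so $z$ has at most $2T$ components. Suppose it has more than one. Every component of $F$ reaches $z$, so every component of $Y\setminus(F\cup z)$ is adjacent to some component of $z$. Moreover, the regions on the two sides of a sheet of $F$ are adjacent to a common component of $z$. Since $Y$ is connected, some region is adjacent to two different components of $z$.

Join these two components by an arc in that region. A neighborhood of the arc is a ball meeting $F\cup z$ in two books. Replace these books by $B_0$, compatibly with the orientations. This joins the two components, preserves $[z]$, and lowers $\chi(F)$ by $n$. After at most $2T-1$ such steps, $z$ is a knot and $-\chi(F)\leq(3T-1)n$. The degrees of the components of $F$ sum to $n$, so one of them is the required rational Seifert surface.
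\end{proof}

For the lower estimate, we show that the sequence $V_s$ cannot decrease slowly.

\begin{lemma}\label{lem:steps}
If $V_s>0$, then $V_{s+b}\leq V_s-1$.
\end{lemma}

\begin{proof}
Let $i=V_s$, and choose $x\in H_*(C)$ with image $u^iv^{i+s}\in I$. Since $i>0$, the class $x$ becomes divisible by $u$ once $v$ is inverted. So its image in $H_*(C)/uH_*(C)$ is $v$-torsion. This quotient injects into $H_*(C/uC)$, by the long exact sequence of
$$0\to C\xrightarrow{\ u\ }C\to C/uC\to0.$$
Theorem \ref{thm:jmz} now gives $v^{b-1}x=uy$ for some $y\in H_*(C)$. The image of $y$ in $I$ is $u^{i-1}v^{(i-1)+(s+b)}$, and the lemma follows from \eqref{eq:V}.
\end{proof}

Thus $V_s$ is either zero or decreasing at a definite rate. In neither case can it follow the parabola in \eqref{eq:d} near its vertex.

\begin{proposition}\label{prop:lower}
For every nontrivial knot $K$ and every integer $r\neq0$,
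$$\osc(S^3_r(K))>\frac{|r|}{4b^2}-1.$$
\end{proposition}

\begin{proof}
After mirroring $K$, we may assume that $r>0$. Put $x=r/(2b^2)$ and $k=\lfloor x\rfloor$. We must show that $\osc(S^3_r(K))>x/2-1$. This is clear if $k=0$, so assume $k\geq1$. For $j=0,1,2$, let
$$s_j=\lfloor r/2\rfloor-jkb,\qquad d_j=d(S^3_r(K),s_j).$$
Since $2kb\leq r/b\leq r/2$, each $s_j$ lies in the range of \eqref{eq:d}. Write $r/2-s_j=jkb+\varepsilon$, where $\varepsilon\in\{0,\frac12\}$.

If $V_{s_1}=0$, then $V_{s_0}=0$ as well, and
$$d_1-d_0=\frac{(kb+\varepsilon)^2-\varepsilon^2}{r}\geq\frac{k^2}{2x}>\frac{(x-1)^2}{2x}>\frac x2-1.$$

If $V_{s_1}>0$, then $V_s>0$ for all $s\leq s_1$. Applying Lemma \ref{lem:steps} $k$ times gives $V_{s_2}\geq V_{s_1}+k$. Using $kb^2/r\leq\frac12$ and $b\geq2$, we get
$$d_1-d_2\geq2k-\frac{3k^2b^2+kb}{r}\geq\frac k2-\frac14>\frac x2-1.$$
In both cases two correction terms differ by more than $x/2-1$.
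\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $Y=S^3_r(K)$. Its prime summands are irreducible rational homology spheres. Since $H_1(Y)$ is cyclic, at most one of them is $\mathbb{RP}^3$ and at most one is $\pm L(3,1)$. Apply Proposition \ref{prop:upper} and Theorem \ref{thm:matveev}(3) to the others. Additivity of $\osc$ and of $c$ gives
$$\osc(Y)\leq3c(Y)+\tfrac12+\tfrac23<3c(Y)+2.$$
By Proposition \ref{prop:lower}, $|r|<4b^2(\osc(Y)+1)<12b^2(c(Y)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The slope $r$ is a nonzero integer, so Theorems \ref{thm:complexity} and \ref{thm:slope} give $|r|<12b^2(12b-3)<144b^3$.
\end{proof}

\section{Further Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Let $M$ be such a manifold. As above, it has at most one summand $\mathbb{RP}^3$ and at most one summand $\pm L(3,1)$. By Theorems \ref{thm:complexity} and \ref{thm:matveev}, its other prime summands can be triangulated with at most $12b-4$ tetrahedra in total. There are finitely many such triangulations, and finitely many ways to orient the summands.
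\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lspace}]
By \cite{Moser} and \cite{Sch}, we may assume that $K$ is hyperbolic. The only slope on a hyperbolic $L$-space knot that can be reducing is $2g-1$ \cite{HLZ}. If $g>72b^3$, then $2g-1>144b^3$, so this slope is excluded by Theorem \ref{thm:main}.
\end{proof}

We close with a limitation of the method. The $(b,b^2+1)$-torus knot has bridge number $b$ and reducing slope $b^3+b$. Up to orientations, the surgered manifold is $L(b,1)\#L(b^2+1,b)$ \cite{Moser}. The complexity of a lens space is at most the sum of the partial quotients of its continued fraction \cite[Chapter 2]{Matveev}, so this manifold has complexity at most $3b$. Thus Theorem \ref{thm:slope} is sharp up to a constant factor on these knots, and a linear bound on complexity cannot by itself give an exponent below $3$.

\begin{question}
Does a linear bound on $|r|$ in terms of $b$, as in \cite{Zufelt}, hold for every reducible surgery on a non-cable knot?
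\end{question}

\begin{thebibliography}{JMZ20}

\bibitem[Cha16]{Cha} J.~C. Cha, \emph{Complexity of surgery manifolds and Cheeger--Gromov invariants}, Int. Math. Res. Not. (2016), 5603--5615.

\bibitem[Gab87]{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[GS86]{GAS} F.~Gonz\'alez-Acu\~na and H.~Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 89--102.

\bibitem[GL87]{GL87} C.~McA. Gordon and J.~Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

\bibitem[GL89]{GL89} C.~McA. Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem[Gro15]{Grove} C.~Grove, \emph{Cabling Conjecture for small bridge number}, arXiv:1507.01317.

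\bibitem[HLZ15]{HLZ} J.~Hom, T.~Lidman and N.~Zufelt, \emph{Reducible surgeries and Heegaard Floer homology}, Math. Res. Lett. \textbf{22} (2015), 763--788.

\bibitem[How10]{Howie} J.~Howie, \emph{Can Dehn surgery yield three connected summands?}, Groups Geom. Dyn. \textbf{4} (2010), 785--797.

\bibitem[JMZ20]{JMZ} A.~Juh\'asz, M.~Miller and I.~Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. \textbf{13} (2020), 1701--1724.

\bibitem[MS03]{MS} D.~Matignon and N.~Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. \textbf{33} (2003), 127--136.

\bibitem[Mat07]{Matveev} S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second ed., Springer, 2007.

\bibitem[Mos71]{Moser} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[NW14]{NW14} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

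\bibitem[NW15]{NW15} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[OS03]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[RS96]{RS} H.~Rubinstein and M.~Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

\bibitem[Say09]{Sayari} N.~Sayari, \emph{Reducible Dehn surgery and the bridge number of a knot}, J. Knot Theory Ramifications \textbf{18} (2009), 493--504.

\bibitem[Sch90]{Sch} M.~Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

\bibitem[Tur07]{Turaev} V.~Turaev, \emph{A function on the homology of 3-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 135--156.

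\bibitem[Zem19]{Zemke} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019), 207--323.

\bibitem[Zuf14]{Zufelt} N.~Zufelt, \emph{Divisibility of great webs and reducible Dehn surgery}, arXiv:1410.3442.

\end{thebibliography}
\end{document}
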